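\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\def\inv{^{-1}}
\def\G{\mathscr G}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Step}{Step}

\numberwithin{equation}{section}

\title[A fiberwise approach to inverse semigroup algebras]{A Fiberwise Approach to Steinberg's Isomorphism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an inverse semigroup and $K$ a unital commutative ring. Steinberg proved that $KS$ is isomorphic to the convolution algebra of Paterson's universal groupoid of $S$. We give a short proof from the definitions, with no Hausdorff or countability assumption. Each function in the defining spanning set of the convolution algebra agrees, over a neighborhood of any unit, with an element of $KS$ read off from its values on a single fiber. A telescoping sum glues these local expressions together. The proof uses neither Stone duality nor the calculus of compact slices, and it shows along the way that convolution is well defined and associative.
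\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Paterson~\cite{Paterson} attached to an inverse semigroup $S$ an \'etale groupoid $\G(S)$ having the same $C^*$-algebras as $S$. Steinberg found the algebraic form of this result: for any unital commutative ring $K$, the semigroup algebra $KS$ is isomorphic to a convolution algebra $K\G(S)$ of $K$-valued functions on $\G(S)$. This is~\cite[Theorem~6.3]{Steinberg}, or Theorem~5.3 of the March 2009 preprint. It extends the case of finitely many idempotents~\cite{Solomon,mobius1,mobius2}, and it is the bridge by which groupoid methods reach problems such as the simplicity of contracted inverse semigroup algebras~\cite{SS}. Our purpose is to give a simpler proof.

The isomorphism sends $s\in S$ to the characteristic function of the set of germs of $s$. Most of the work lies in showing that these functions span $K\G(S)$, since $\G(S)$ need not be Hausdorff and the functions need not be continuous. In~\cite{Steinberg} this takes three stages. An inclusion-exclusion argument shows that the characteristic functions of compact slices span. Stone duality shows that the idempotents of $S$ generate the generalized boolean algebra of compact open sets of units. The multiplication of slices and a second inclusion-exclusion argument then lead from the units to all compact slices.

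Kudryavtseva recently extended the theorem to restriction semigroups with local units, obtaining a second proof for inverse semigroups which avoids the underlying groupoid~\cite[Theorem~9.5]{Kud}. Her treatment is set in the theory of ample categories and boolean restriction semigroups, and it takes the first of the three stages as the definition of the convolution algebra~\cite[Definition~9.1]{Kud}. There are also general descriptions of ample groupoid algebras as crossed products by inverse semigroups~\cite{BG,Demeneghi}.

We replace all three stages by one observation, which concerns the fibers of the domain map. If $f$ is one of the functions that span $K\G(S)$ by definition, and $x$ is a unit, then $f$ is supported on finitely many germs $[s_1,x],\ldots,[s_m,x]$ of the fiber over $x$. The element
\[\sum_{i=1}^m f([s_i,x])\,s_i\]
of $KS$ represents $f$ on that fiber, and it turns out to represent $f$ on all nearby fibers too. Gluing takes place over the unit space, which is always Hausdorff, and amounts to a single telescoping sum. We therefore never have to describe, intersect or decompose the compact open subsets of the groupoid. Nor do we need to know beforehand that $K\G(S)$ is an algebra. Beyond the definitions, the argument uses only elementary point-set topology and the compactness of $\{0,1\}^E$ for a set $E$.

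The ingredients have precedents. The proof of the local statement is the classical argument that a proper local homeomorphism is a finite covering (the ``stack of records'' of~\cite{GP}). Gluing by idempotents is familiar from Pierce's sheaf theory~\cite{Pierce} and its groupoid version~\cite{sheaves}. For injectivity we keep Steinberg's idea of evaluating at germs over principal characters, with his triangularity argument reduced to the choice of a maximal element, and multiplicativity is the usual computation. The contribution of this note is the spanning argument, which we have not seen used for this theorem.

Section~\ref{s:groupoid} recalls the universal groupoid. Section~\ref{s:algebra} defines $K\G(S)$ and contains the two lemmas behind the spanning argument. The theorem is proved in Section~\ref{s:iso}.

\section{The universal groupoid}\label{s:groupoid}
Throughout, $S$ is an inverse semigroup, $s^*$ is the inverse of $s\in S$, and $E$ is the semilattice of idempotents of $S$. In the natural partial order, $u\leq s$ means that $u=se$ for some $e\in E$, or equivalently that $u=su^*u$; see~\cite{Lawson}. We write $\chi_B$ for the characteristic function of a set $B$.

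Let $X$ be the set of \emph{characters} of $E$, that is, of non-zero multiplicative maps $x\colon E\to\{0,1\}$. It is a Hausdorff space in the topology inherited from $\{0,1\}^E$. A basis for this topology is given by the \emph{cylinders}
\begin{equation}\label{cylinder}
\{y\in X\mid y(e)=x(e)\ \text{for all}\ e\in F\},
\end{equation}
where $x\in X$ and $F\subseteq E$ is finite. For $e\in E$, put $D(e)=\{x\in X\mid x(e)=1\}$. This set is open in $X$. It is also compact, because multiplicativity and the equation $x(e)=1$ are closed conditions in $\{0,1\}^E$. For $x\in D(s^*s)$, the character $sx\in D(ss^*)$ is given by $(sx)(e)=x(s^*es)$.

\begin{Def}[Universal groupoid~\cite{Paterson,Exel}]
Two pairs $(s,x)$ and $(t,x)$, with $x\in D(s^*s)\cap D(t^*t)$, are equivalent if there is $u\leq s,t$ with $x\in D(u^*u)$. The class of $(s,x)$ is the \emph{germ} $[s,x]$. The \emph{universal groupoid} $\G=\G(S)$ is the set of all germs. Its unit space is identified with $X$, and its operations are
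\begin{gather*}
d([s,x])=x,\qquad r([s,x])=sx,\\
[s,tx][t,x]=[st,x],\qquad [s,x]\inv=[s^*,sx].
\end{gather*}
Its topology has as a basis the sets $(s,U)=\{[s,x]\mid x\in U\}$, with $s\in S$ and $U\subseteq D(s^*s)$ open.
\end{Def}

Write $\theta(s)=(s,D(s^*s))$ for the set of all germs of $s$. These open sets cover $\G$.

\begin{Prop}\label{etale}
The map $d\colon\G\to X$ is continuous and open, and it takes $\theta(s)$ homeomorphically onto $D(s^*s)$. In particular, $\theta(s)$ is compact and Hausdorff.
\end{Prop}
\begin{proof}
For $U\subseteq X$ open, $d\inv(U)=\bigcup_{s\in S}(s,U\cap D(s^*s))$ is open. The image of a basic open set $(s,U)$ is $U$, so $d$ is open. Finally, $d$ maps the open set $\theta(s)$ bijectively onto $D(s^*s)$.
\end{proof}

\section{The algebra of the universal groupoid}\label{s:algebra}
Let $K$ be a unital commutative ring, given the discrete topology. We use the original definition of $K\G$ from~\cite{Steinberg}.

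\begin{Def}[$K\G$]
Call $f\colon\G\to K$ \emph{elementary} if there are an open Hausdorff subspace $V\subseteq\G$ and a compact set $C\subseteq V$ such that $f|_V$ is continuous and $f$ vanishes outside $C$. The $K$-module $K\G$ is the span of the elementary functions. \emph{Convolution} is given by
\begin{equation}\label{convolution}
(f\ast f')(g)=\sum_{hk=g}f(h)f'(k).
\end{equation}
When $K=\mathbb C$, one also puts $f^*(g)=\overline{f(g\inv)}$.
\end{Def}

We do not assume that~\eqref{convolution} makes $K\G$ an algebra; this will come out of the proof. By Proposition~\ref{etale}, the function $\chi_{\theta(s)}$ is elementary, with $V=C=\theta(s)$. Hence there is a $K$-linear map
\[\Theta\colon KS\to K\G,\qquad \Theta(s)=\chi_{\theta(s)}\quad (s\in S).\]
Denote its image by $A$. Juxtaposition of functions will always mean the \emph{pointwise} product. Our first lemma says that elements of $A$ can be cut down to the part of $\G$ lying over a cylinder.

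\begin{Lemma}\label{cut}
If $U$ is a cylinder, then $A$ is stable under pointwise multiplication by $\chi_U\circ d$.
\end{Lemma}
\begin{proof}
For $e\in E$, put $p_e=\chi_{D(e)}\circ d$. If $s\in S$, then $D((se)^*se)=D(s^*s)\cap D(e)$, and $[se,x]=[s,x]$ for all $x$ in this set because $se\leq s$. Therefore
\[\Theta(s)p_e=\Theta(se).\]
Thus $A$ is stable under multiplication by $p_e$, and hence by $1-p_e$. By~\eqref{cylinder}, the function $\chi_U\circ d$ is a finite product of functions of these two kinds.
\end{proof}

The second lemma says that an elementary function belongs to $A$ locally over $X$.

\begin{Lemma}\label{local}
Let $f$ be elementary and let $x\in X$. Then there are a cylinder $U$ containing $x$ and an element $a\in KS$ such that $f=\Theta(a)$ on $d\inv(U)$.
\end{Lemma}
\begin{proof}
Let $C\subseteq V$ be as in the definition. Finitely many of the sets $\theta(s)$ cover $C$, and each contains at most one point of $d\inv(x)$. So $C\cap d\inv(x)$ consists of finitely many distinct germs $g_i=[s_i,x]$, where $1\leq i\leq m$ and possibly $m=0$. Put $a=\sum_i f(g_i)s_i$.

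Since $V$ is open and Hausdorff and $f|_V$ is locally constant, the $g_i$ have pairwise disjoint open neighborhoods $V_i\subseteq V\cap\theta(s_i)$ on which $f$ is constant. The set $C'=C\setminus\bigcup_i V_i$ is compact, so $d(C')$ is closed in $X$, and it does not contain $x$. Each $d(V_i)$ is open and does contain $x$. We may therefore choose a cylinder $U$ containing $x$ that lies in every $d(V_i)$ and misses $d(C')$.

Let $g\in d\inv(U)$. As $d(g)\in d(V_i)$ and $d$ is injective on $\theta(s_i)$, we have $g\in\theta(s_i)$ if and only if $g\in V_i$. If $g$ lies in some $V_i$, then it lies in no other, and $\Theta(a)(g)=f(g_i)=f(g)$. If $g$ lies in no $V_i$, then $\Theta(a)(g)=0$. In this case $g\notin C$, because $g\notin C'$, and so $f(g)=0$ as well.
\end{proof}

\section{The isomorphism of algebras}\label{s:iso}
The semigroup algebra $KS$ is free as a $K$-module on $S$, with product extending that of $S$. When $K=\mathbb C$, its involution is the conjugate-linear extension of $s\mapsto s^*$.

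\begin{Thm}[Steinberg]\label{main}
Let $S$ be an inverse semigroup and $K$ a unital commutative ring. Then $K\G(S)$ is a $K$-algebra under convolution, and $\Theta\colon KS\to K\G(S)$ is an isomorphism of $K$-algebras. If $K=\mathbb C$, it is a $\ast$-isomorphism.
\end{Thm}
\begin{proof}
There are three things to check.

\begin{Step}\label{onto}
The map $\Theta$ is surjective.
\end{Step}
Let $f$ be elementary, vanishing outside the compact set $C$. By Lemma~\ref{local}, the compact set $d(C)$ is covered by cylinders $U_1,\ldots,U_n$ such that $f$ agrees on $d\inv(U_i)$ with some $\Theta(a_i)$. Put $q_i=\chi_{U_i}\circ d$. Then $fq_i=\Theta(a_i)q_i$ and $f(1-q_1)\cdots(1-q_n)=0$. Telescoping gives
\[f=\sum_{i=1}^n fq_i\prod_{j<i}(1-q_j)=\sum_{i=1}^n\Theta(a_i)q_i\prod_{j<i}(1-q_j),\]
and the right-hand side belongs to $A$ by Lemma~\ref{cut}.

\begin{Step}
The map $\Theta$ is injective.
\end{Step}
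Let $a=\sum_t c_tt$ be non-zero, and choose $s$ maximal among the finitely many $t$ with $c_t\neq0$. Let $x$ be the character with $x(e)=1$ exactly when $e\geq s^*s$. If $[s,x]\in\theta(t)$, then there is $u\leq s,t$ with $u^*u\geq s^*s$. Hence $u=su^*u=s(s^*s)(u^*u)=s$, and so $s\leq t$. By maximality of $s$, it follows that $\Theta(a)([s,x])=c_s\neq0$.

\begin{Step}
The map $\Theta$ preserves products and, when $K=\mathbb C$, the involution.
\end{Step}
Let $s,t\in S$, let $g\in\G$ and put $x=d(g)$. If $g=hk$ with $h\in\theta(s)$ and $k\in\theta(t)$, then necessarily $k=[t,x]$ and $h=[s,tx]$. These two germs exist exactly when $x(t^*t)=x(t^*s^*st)=1$. Since $t^*s^*st\leq t^*t$, this is the condition $x\in D((st)^*st)$, and then their product is $[st,x]$. So $g$ has one such factorization if $g\in\theta(st)$ and none otherwise. In other words,
\[\Theta(s)\ast\Theta(t)=\Theta(st).\]
By bilinearity and Step~\ref{onto}, the sum~\eqref{convolution} has finitely many non-zero terms for all $f,f'\in K\G$, and $\Theta(a)\ast\Theta(b)=\Theta(ab)$ for all $a,b\in KS$. Thus $K\G$ is closed under convolution, and it inherits associativity from $KS$.

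Finally, the formula $[s,x]\inv=[s^*,sx]$, applied to $s$ and to $s^*$, gives $\theta(s)\inv=\theta(s^*)$. For $K=\mathbb C$ this says that $\Theta(s)^*=\Theta(s^*)$, and conjugate-linearity completes the proof.
\end{proof}

Nothing below is needed for the theorem.

\begin{Rmk}[Compact slices]
A \emph{slice} is an open subset of $\G$ on which $d$ and $r$ are injective. Many authors define $K\G$ to be the span of the functions $\chi_B$ with $B$ a compact slice. Each such $\chi_B$ is elementary and each $\theta(s)$ is a compact slice, so Step~\ref{onto} shows that the two definitions agree for $\G(S)$.

If one adopts the narrower definition from the start, Lemma~\ref{local} can be dropped. Indeed, a germ $[s,x]\in B$ has a neighborhood $(s,U)\subseteq B$ with $U$ a cylinder, and then $\chi_B=\Theta(s)$ on $d\inv(U)$ because $d$ is injective on $B$. The whole spanning argument then consists of this sentence, Lemma~\ref{cut} and Step~\ref{onto}.
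\end{Rmk}

The Hausdorff property of $V$ was used only once, to make the sets $V_i$ in Lemma~\ref{local} disjoint. The semigroup of~\cite[Appendix~C]{Paterson} shows that it cannot be omitted.

\begin{Example}[Separating the germs in a fiber]
Suppose that $K\neq 0$. Let $S=\{1,z,0,e_1,e_2,\ldots\}$ be the commutative monoid with zero in which $z^2=1$, $ze_n=e_n=e_n^2$ and $e_me_n=0$ for $m\neq n$. Consider the characters $x=\chi_{\{1\}}$ and $x_n=\chi_{\{1,e_n\}}$. Then $x_n\to x$, and the germs of $1$ and $z$ are distinct at $x$ but equal at every $x_n$.

The constant function $\chi_{\G}$ is continuous, and $\G=\theta(1)\cup\theta(z)$ has the Heine--Borel property. Nevertheless, $\chi_\G$ agrees with no element of $A$ over any neighborhood of $x$. For if $\Theta(\sum_t c_tt)$ takes the value $1$ at both $[1,x]$ and $[z,x]$, then $c_1=c_z=1$, and so it takes the value $2\neq1$ at $[1,x_n]$ for all large $n$.
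\end{Example}

\begin{thebibliography}{99}

\bibitem{BG}
V.~Beuter and D.~Gon\c{c}alves.
\newblock The interplay between Steinberg algebras and partial skew rings.
\newblock arXiv:1706.00127, 2017.

\bibitem{Demeneghi}
P.~Demeneghi.
\newblock The ideal structure of Steinberg algebras.
\newblock arXiv:1710.09723, 2017.

\bibitem{Exel}
R.~Exel.
\newblock Inverse semigroups and combinatorial $C^*$-algebras.
\newblock {\em Bull. Braz. Math. Soc. (N.S.)}, 39(2):191--313, 2008.

\bibitem{GP}
V.~Guillemin and A.~Pollack.
\newblock {\em Differential topology}.
\newblock Prentice-Hall, 1974.

\bibitem{Kud}
G.~Kudryavtseva.
\newblock A topological approach to discrete restriction semigroups and their algebras.
\newblock arXiv:2511.03869, 2025.

\bibitem{Lawson}
M.~V. Lawson.
\newblock {\em Inverse semigroups: the theory of partial symmetries}.
\newblock World Scientific, 1998.

\bibitem{Paterson}
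A.~L.~T. Paterson.
\newblock {\em Groupoids, inverse semigroups, and their operator algebras}, volume 170 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, 1999.

\bibitem{Pierce}
R.~S. Pierce.
\newblock Modules over commutative regular rings.
\newblock {\em Mem. Amer. Math. Soc.}, 70, 1967.

\bibitem{Solomon}
L.~Solomon.
\newblock The Burnside algebra of a finite group.
\newblock {\em J. Combinatorial Theory}, 2:603--615, 1967.

\bibitem{mobius1}
B.~Steinberg.
\newblock M\"obius functions and semigroup representation theory.
\newblock {\em J. Combin. Theory Ser. A}, 113(5):866--881, 2006.

\bibitem{mobius2}
B.~Steinberg.
\newblock M\"obius functions and semigroup representation theory. II. Character formulas and multiplicities.
\newblock {\em Adv. Math.}, 217(4):1521--1557, 2008.

\bibitem{Steinberg}
B.~Steinberg.
\newblock A groupoid approach to discrete inverse semigroup algebras.
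\newblock {\em Adv. Math.}, 223(2):689--727, 2010. Preprint arXiv:0903.3456.

\bibitem{sheaves}
B.~Steinberg.
\newblock Modules over \'etale groupoid algebras as sheaves.
\newblock arXiv:1406.0088, 2014.

\bibitem{SS}
B.~Steinberg and N.~Szak\'acs.
\newblock Simplicity of inverse semigroup and \'etale groupoid algebras.
\newblock arXiv:2006.13787, 2020.

\end{thebibliography}

\end{document}
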